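\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\spnewtheorem{mylemma}[theorem]{Lemma}{\bfseries}{\itshape}
\newcommand{\sL}{\mathrm{L}}
\newcommand{\sR}{\mathrm{R}}
\newcommand{\Extend}{\textit{Extend}}
\newcommand{\CII}{\textsc{Cleaning}(\textsl{Interval, Interval})}

\begin{document}
\mainmatter
\title{Cleaning Interval Graphs by Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the problem of deleting $k$ vertices from an interval graph $G$ so that
the rest is isomorphic to a given $n$-vertex interval graph $H$. Marx and Schlotter
proved that it can be solved in time $O(f(k)n^2)$. We give a short proof of their
theorem, with $f(k)=(k+1)^{O(k^2)}$. The main step guesses how many deleted intervals
start or end before a given place, and follows the consequences. A consistent guess
either can be kept without branching, or reveals a new value of one of these two
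counts. The latter can happen only $O(k)$ times.
\end{abstract}

\section{Introduction}

The \textsc{Induced Subgraph Isomorphism} problem asks whether a graph $G$ contains an
induced copy of a graph $H$. It remains difficult on very restricted inputs. If both
graphs are interval graphs, then it is NP-complete, and it is W[1]-hard with parameter
$|V(H)|$ \cite{MS13}. In contrast, isomorphism of interval graphs can be tested in
linear time \cite{LB79}.

This suggests measuring the distance from an isomorphism test, that is, using the
parameter $k=|V(G)|-|V(H)|$. In \textsc{Cleaning}($\mathcal H,\mathcal G$) the input
consists of graphs $H\in\mathcal H$ and $G\in\mathcal G$, and a \emph{solution} is a set
$S$ of $k$ vertices for which $G-S$ is isomorphic to $H$. The problem is
\emph{fixed-parameter tractable} if it can be solved in time $f(k)|V(G)|^{O(1)}$ for some
function $f$. This is known when $H$ is a grid \cite{DT06}, when $H$ is a tree, and when
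$G$ is planar and $H$ is 3-connected and planar \cite{MS09}.

The main theorem of Marx and Schlotter \cite{MS13} states that \CII{} can be solved in
time $O(f(k)n^2)$, where $n=|V(H)|$. Theirs is the only proof we know of. It treats
disconnected graphs by studying how certain modules survive vertex deletions. For
connected graphs it aligns the roots of two PQ-trees, refining a fragmentation until
ten properties hold. Each property needs its own repair step, and further case analyses
bound the number of refinements and construct the embedding.

Here we prove the same theorem by a simpler argument. The fragmentations and their
properties are replaced by one propagation procedure and one exchange argument
(Lemma~\ref{safe}). The study of modules is replaced by a pigeonhole argument on
component sizes (Lemma~\ref{hit}). All reductions that keep the parameter follow from
one cancellation law (Lemma~\ref{cancel}). The only results used without proof are
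standard facts on PQ-trees, recognition and isomorphism of interval graphs.

Several ingredients are taken from \cite{MS13}: the overall scheme of reducing or
branching, the rule for universal vertices, the idea of looking at the largest
components, the blocks of the root Q-node, and the matching of intervals that start
together by the order of their other ends. Keeping a guess whose consequences cause no
conflict, and testing guesses in parallel, goes back to the 2-SAT algorithm of Even,
Itai and Shamir \cite{EIS76}; see \cite{IYY18} for a related use in parameterized
algorithms. The cancellation law uses the familiar device of iterating an injection, as
in the involution principle of Garsia and Milne \cite{GM81}.

Sect.~\ref{sect_algo} gives the outline of the algorithm and two reduction rules, and
Sect.~\ref{sect_ordered} deals with the remaining case.

\section{Notation and preliminaries}

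We write $[n]$ for $\{1,\dots,n\}$. A vertex is \emph{universal} if it is adjacent to
all other vertices. An \emph{embedding} of $H$ into $G$ is an isomorphism from $H$ to an
induced subgraph of $G$. It \emph{deletes} the vertices outside its image.

A \emph{representation} of an interval graph assigns intervals to the vertices so that
two vertices are adjacent exactly when their intervals meet. We take all endpoints to be
distinct and store them in a sorted list. A representation can be found in time linear
in the number of vertices and edges \cite{BL76}. We fix representations of the two input
graphs, and induced subgraphs inherit them. We identify the vertices of $G$ with their
intervals, and write $u\prec w$ if $u$ lies entirely to the left of $w$. For a set $Y$,
the notation $w\prec Y$ means that $w\prec y$ for every $y\in Y$, and $Y\prec w$ is
defined likewise.

A representation orders the maximal cliques from left to right so that those containing
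any one vertex are consecutive. The \emph{PQ-tree} of the graph is an ordered tree whose
leaves are the maximal cliques. The orderings with the above property are exactly the
leaf orders obtained by permuting the children of P-nodes and reversing the children of
Q-nodes.

\begin{theorem}[\cite{BL76,LB79}]
\label{pq}
Let $H$ be a connected interval graph with no universal vertex, and let
$\mathcal K_1,\dots,\mathcal K_m$ be the sets of cliques below the successive children of
the root of its PQ-tree. The root is a Q-node, so $m\geq 3$ and every representation
lists these sets in this order or in its reverse. The maximal cliques containing a given
vertex either all lie in one set $\mathcal K_j$, or form a union
$\mathcal K_a\cup\dots\cup\mathcal K_b$.
\end{theorem}

\begin{theorem}[\cite{MM05,CLM13}]
\label{linear}
For interval graphs with $n$ vertices given by representations, the PQ-tree can be
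built, and isomorphism can be tested, in time $O(n)$.
\end{theorem}

The isomorphism test is stated in \cite[Sect.~5]{CLM13} for Helly circular-arc models,
which include interval representations.

\section{The cleaning algorithm}
\label{sect_algo}

Let $(H,G)$ be an instance with $|V(H)|=n$ and $|V(G)|=n+k$. The case $n=0$ is trivial
and the case $k=0$ is an isomorphism test, so let $n,k\geq1$. One step of the algorithm
has two kinds of output.
\begin{itemize}
\item A \textbf{reduced input} is an instance with the same parameter and fewer
vertices. It is solvable whenever $(H,G)$ is, and each of its solutions solves $(H,G)$.
\item An \textbf{option} is a collection of at most $k$ instances, each formed by induced
subgraphs of $H$ and $G$ and having parameter less than $k$. Whenever we take a solution
of each of them, the union solves $(H,G)$.
\end{itemize}
To \textbf{propose} a vertex $w$ is to output the option consisting of $(H,G-w)$ alone.

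\begin{mylemma}
\label{step}
In time $(k+1)^{O(k)}n$ we can compute either a reduced input, or a list of
$(k+1)^{O(k)}$ options such that, if $(H,G)$ is solvable, then all instances in one of
the options are solvable.
\end{mylemma}

Given this lemma, we pass to reduced inputs, at most $n$ times, until the instance is
trivial or we obtain a list of options. Then we solve all instances in the list
recursively. The time $T(k)$ needed for parameter at most $k$ and $|V(H)|\leq n$
satisfies $T(0)=O(n)$ and
$$T(k)\leq (k+1)^{O(k)}\bigl(n^2+T(k-1)\bigr).$$
Finding the initial representations takes time $O((n+k)^2)$. This gives the theorem of
Marx and Schlotter.

\begin{theorem}
\label{main}
\CII{} can be solved in time $O(f(k)n^2)$, where $|V(H)|=n$, $|V(G)|=n+k$, and
$f(k)=(k+1)^{O(k^2)}$.
\end{theorem}

It remains to prove Lemma~\ref{step}. We call $\sL$ (left) and $\sR$ (right) the two
\emph{sides}. The \emph{ranks} $r_\sL(w),r_\sR(w)\in[n+k]$ of a vertex $w$ are its
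places when $V(G)$ is sorted increasingly by left and by right endpoints, respectively.

\subsection{A cancellation law}

Fix a graph $F$ and a set $A\subseteq V(F)$. For a graph $X$, let $F\circ X$ be obtained
from the disjoint union of $F$ and $X$ by adding all edges between $A$ and $V(X)$.

\begin{mylemma}
\label{cancel}
If $F\circ X$ embeds into $F\circ Y$, then $X$ embeds into $Y$. Hence, if $F$ is
nonempty, then $(X,Y)$ is a reduced input for $(F\circ X,F\circ Y)$.
\end{mylemma}

\begin{proof}
Take $F$, $X$ and $Y$ to be disjoint, and let $\phi$ be the embedding. For $x\in V(X)$,
follow the sequence $x,\phi(x),\phi^2(x),\dots$ until it enters $Y$. As $\phi$ is
injective and its image avoids $X$, these sequences have no repetitions and are pairwise
disjoint. So the sequence of $x$ reaches a vertex $\psi(x)$ of $Y$ after some number
$t(x)\geq1$ of steps, and $\psi$ is injective.

Put tokens on distinct vertices $x,x'$ of $X$. In each round, move both tokens by $\phi$;
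if exactly one of them lands in $Y$, return it to its starting vertex. Moving preserves
adjacency and non-adjacency of the tokens, because $\phi$ is an embedding. Returning
preserves them too, because the other token is then in $F$, where all vertices of $X$
and $Y$ have the same neighbors. After $\mathrm{lcm}(t(x),t(x'))$ rounds both tokens land
in $Y$ together for the first time, on $\psi(x)$ and $\psi(x')$. Thus $\psi$ is an
embedding. The second claim follows, since $(F\circ Y)-S=F\circ(Y-S)$ for
$S\subseteq V(Y)$.
\qed
\end{proof}

\subsection{Two reduction rules}

We apply the first of the following rules whose condition holds. Each gives
Lemma~\ref{step} in its case.

\medskip\noindent
{\bf Rule 1. $H$ has a universal vertex.}
If $G$ also has one, we remove one from each graph. This is a \textbf{reduced input} by
Lemma~\ref{cancel}. Otherwise we \textbf{propose} the interval of $G$ that ends first and
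the one that starts last. If an embedding deleted neither, then the image of the
universal vertex would meet both, and so would be universal in $G$.

\medskip\noindent
{\bf Rule 2. $H$ has more than $2k$ components.}
Let $c_1\geq c_2\geq\cdots$ be the sizes of the components. Let $P$ consist of the
vertices $x$ of $G$ such that
$$r_\sL(x)=i\,c_t+\sum_{h\in I}c_h+s
\quad\mbox{for some } i,t\in[2k+1],\ I\subseteq[2k],\ 0\leq s\leq k.$$
Then $|P|=2^{O(k)}$. For each $x\in P$, we test the component of $G$ containing $x$ for
isomorphism with the components of $H$ of the same size, which takes time $O(n+k)$ per
vertex $x$. If we find an isomorphic pair, removing it gives a \textbf{reduced input} by
Lemma~\ref{cancel}. Otherwise, for each $x\in P$, we \textbf{propose} the interval that
starts first among those meeting $x$.

To justify the rule, fix an embedding $\phi$. The \emph{span} of a component $K$ of $H$
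is the union of the intervals in $\phi(K)$. Call $K$ \emph{clean} if its span contains no
endpoint of a deleted interval. The spans are disjoint intervals, so all but at most $2k$
components are clean.

\begin{mylemma}
\label{hit}
Some $x\in P$ lies in the image of a clean component $K$.
\end{mylemma}

\begin{proof}
Let $c$ be the largest size of a clean component. At most $2k$ components are larger, so
$c=c_t$ for some $t\in[2k+1]$. Sort the vertices in the images of the components of size
at most $c$ by left endpoints. Each of these components occupies at most $c$ consecutive
places of the list. Mark those of the places $c,2c,\dots,(2k+1)c$ that exist. If all of
them exist, they belong to $2k+1$ different components, one of which is clean. If not,
every multiple of $c$ in the list is marked, so a clean component of size $c$ has a
marked place.

In either case, the vertex $x$ at some place $ic$ with $i\in[2k+1]$ is in the image of a
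clean component. The unlisted vertices that start before $x$ are the images of some of
the larger components and at most $k$ deleted vertices. Hence $x\in P$.
\qed
\end{proof}

Take such $x$ and $K$. A deleted interval either misses the span of $K$ or contains it.
If all of them miss it, then $\phi(K)$ is a component of $G$, and the rule finds a
reduced input. Otherwise a deleted interval meets $x$ and starts before all of $\phi(K)$.
The undeleted intervals meeting $x$ lie in $\phi(K)$, so the vertex proposed for $x$ is
deleted by $\phi$.

\section{The ordered case}
\label{sect_ordered}

We may now assume that $H$ has no universal vertex and at most $2k$ components. We first
show that there are few ways to arrange $H$ from left to right.

A \emph{layout} of $H$ consists of an integer $m\geq2$ and, for each vertex $v$, two
\emph{levels} $\ell_\sL(v)\leq\ell_\sR(v)$ in $[m]$. The \emph{block} of $v$ is
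$[\ell_\sL(v),\ell_\sR(v)]$, and the classes of vertices with equal blocks are the
\emph{groups}. For a side $\sigma$ and $j\in[m]$, the \emph{layer} $(\sigma,j)$ is the set
of vertices $v$ with $\ell_\sigma(v)=j$. We require the following.
\begin{description}
\item[(L1)] Vertices in different groups are adjacent if and only if their blocks meet.
\item[(L2)] No layer is empty.
\end{description}
In particular, $m\leq n$ and there are at least two groups. An embedding $\phi$ is
\emph{ordered} if, for all $u$ and $v$ in different groups,
\begin{equation}
\label{ordered}
\phi(u)\prec\phi(v)\iff \ell_\sR(u)<\ell_\sL(v).
\end{equation}

\begin{mylemma}
\label{layouts}
We can list at most $(2k)!$ layouts, in time $O(n)$ each, so that every embedding is
ordered for one of them.
\end{mylemma}

\begin{proof}
If $H$ is disconnected, take every ordering of its components, and give the block
$[j,j]$ to the vertices of the $j$-th component.

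If $H$ is connected, use Theorems~\ref{pq} and~\ref{linear}. Let $\ell_\sL(v)$ and
$\ell_\sR(v)$ be the least and the greatest $j$ such that $v$ lies in a clique of
$\mathcal K_j$. They can be read off from the first and last clique of $v$ in the
representation. If two different blocks both contain $j$, then one of the two vertices
lies in all cliques of $\mathcal K_j$ and the other in at least one. Vertices with
disjoint blocks share no clique. This proves (L1).

The layer $(\sL,1)$ is clearly nonempty. For $j>1$, take $K\in\mathcal K_j$ and
$K'\in\mathcal K_{j-1}$. By maximality there is a vertex $v\in K\setminus K'$, and
$\ell_\sL(v)=j$ by Theorem~\ref{pq}. The other side is symmetric, so (L2) holds.
Finally, an embedding yields a representation of $H$, so it is ordered for this layout or
for its mirror image.
\qed
\end{proof}

We carry out the following steps for each listed layout and collect the options
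produced. If a reduced input is found at any point, we output it instead.

\subsection{Cuts}

Fix a layout, and let $n_\sigma(j)$ be the number of vertices $v$ of $H$ with
$\ell_\sigma(v)\leq j$. A \emph{cut} is a triple $(\sigma,j,s)$, where $\sigma$ is a side,
$0\leq j\leq m$ and $0\leq s\leq k$. Its \emph{position} is $(\sigma,j)$ and its
\emph{type} is $(\sigma,s)$. A pair $(v,w)\in V(H)\times V(G)$ \emph{obeys} the cut if
$$\ell_\sigma(v)\leq j\iff r_\sigma(w)\leq n_\sigma(j)+s.$$
A map $\phi$ obeys a set of cuts if every pair $(v,\phi(v))$ obeys each of them. Thus a
cut separates the images of the first $j$ layers from the others, with $s$ deleted
vertices before it. There may be many positions, but there are only $2k+2$ types.

\begin{mylemma}
\label{basic}
Let $\phi$ be an ordered embedding. \\
(i) If $\ell_\sigma(u)<\ell_\sigma(v)$, then $r_\sigma(\phi(u))<r_\sigma(\phi(v))$.
Hence $\phi$ obeys some cut at every position. \\
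(ii) Suppose that $\phi$ obeys $(\sigma,i,s)$. If $i$ and $j$ are both at least
$\ell_\sigma(v)$, or both less than $\ell_\sigma(v)$, then $(v,\phi(v))$ obeys
$(\sigma,j,s)$. \\
(iii) If $\phi$ obeys $(\sigma,i,s)$ and $(\sigma,i',s)$, and $i\leq j\leq i'$, then it
obeys $(\sigma,j,s)$.
\end{mylemma}

\begin{proof}
(i) By symmetry, let $\sigma=\sL$. By (L2) there is a vertex $z$ with
$\ell_\sR(z)=\ell_\sL(u)$; choose $z=u$ if possible. Then $\phi(z)$ meets $\phi(u)$ by
(L1), and $\phi(z)\prec\phi(v)$ by (\ref{ordered}). So $\phi(u)$ starts before $\phi(v)$.

(ii) Let $h=\ell_\sigma(v)$ and $r=r_\sigma(\phi(v))$. If $h\leq i,j$, then by (i) the
images of the layers $h+1,\dots,i$ have ranks greater than $r$ and at most
$n_\sigma(i)+s$. Counting them gives $r\leq n_\sigma(h)+s\leq n_\sigma(j)+s$. If $h>i,j$,
then counting the layers $i+1,\dots,h-1$ gives $r>n_\sigma(h-1)+s\geq n_\sigma(j)+s$.

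(iii) Apply (ii) with $i'$ if $\ell_\sigma(v)\leq j$, and with $i$ otherwise.
\qed
\end{proof}

A set of cuts is \emph{complete} if it has a cut at every position. The next lemma is the
core of the argument, and is proved in Sects.~\ref{sect_prop} and~\ref{sect_search}.

\begin{mylemma}
\label{search}
In time $(k+1)^{O(k)}n$ we can list at most $(k+1)^{2k}$ items, each a vertex of $G$ or a
complete set of cuts, with the following property. If there is an ordered embedding, then
there is one that deletes a listed vertex or obeys a listed set.
\end{mylemma}

\subsection{The proof of Lemma~\ref{step}}

We \textbf{propose} every vertex listed by Lemma~\ref{search}. For every listed set $C$,
we give levels to the vertices of $G$ as follows. Choose a cut $(\sigma,j,s_j)\in C$ for
each $0<j<m$, put $s_m=k$, and let $\ell_\sigma(w)$ be the least $j\in[m]$ with
$r_\sigma(w)\leq n_\sigma(j)+s_j$. An ordered embedding $\phi$ that obeys $C$ preserves
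both levels. We use the first case that applies.

\medskip\noindent
{\bf Case 1.} Some vertex of $G$ has a pair of levels that does not occur in $H$. Any such
$\phi$ deletes it, and we \textbf{propose} it.

\medskip\noindent
{\bf Case 2.} For some $u,w\in V(G)$ with different blocks, the equivalence
$u\prec w\iff\ell_\sR(u)<\ell_\sL(w)$ fails. By (\ref{ordered}), any such $\phi$ deletes
$u$ or $w$, and we \textbf{propose} both.

\medskip\noindent
{\bf Case 3.} Otherwise, for each group $M$ let $Z_M$ be the set of vertices of $G$ with
the same block. These sets partition $V(G)$. By (L1), two of them are completely joined
if the corresponding groups are, and have no edges between them otherwise. So solutions
of all the instances $(H[M],G[Z_M])$ combine into a solution of $(H,G)$. Conversely, any
such $\phi$ shows that all these instances are solvable. Their parameters
$k_M=|Z_M|-|M|$ sum to $k$.

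We discard $C$ if some $k_M$ is negative, or if some instance with $k_M=0$ consists of
non-isomorphic graphs. Suppose that $C$ is kept. If $k_M=k$ for some $M$, then all other
instances are isomorphic pairs. Thus $H\cong F\circ H[M]$ and $G\cong F\circ G[Z_M]$,
where $F=H-M$ and $A$ is the set of neighbors of $M$ in $F$. By Lemma~\ref{cancel},
$(H[M],G[Z_M])$ is a \textbf{reduced input}. (This holds whether or not any embedding
obeys $C$.) If all $k_M$ are less than $k$, then the instances with $k_M>0$ form an
\textbf{option}.

\medskip
Each set $C$ is handled in time $O(n+k)$, using radix sort and Theorem~\ref{linear}. Only
Case~2 needs a comment. For fixed $w$, each side of the equivalence defines an initial
segment of $V(G)$ in the order $r_\sR$. We must check that all vertices between the ends
of these two segments have the block of $w$. This takes constant time once the maximal
runs of equal blocks in that order are known. Together with Rules 1 and 2 and
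Lemmas~\ref{layouts} and~\ref{search}, this proves Lemma~\ref{step}.
\qed

\subsection{Propagating cuts}
\label{sect_prop}

A set of cuts is \emph{convex} if, together with $(\sigma,i,s)$ and $(\sigma,i',s)$, it
contains $(\sigma,j,s)$ for all $i\leq j\leq i'$. It \emph{pins} the layer $(\sigma,j)$
\emph{at} $s$ if it contains $(\sigma,j-1,s)$ and $(\sigma,j,s)$. There is exactly enough
room for the layer between these two cuts. This determines the images of its groups, and
these images determine further cuts. Procedure \Extend{} in Fig.~\ref{fig_extend} follows
these consequences. In it, a vertex $w\notin Y$ \emph{splits} a set $Y\subseteq V(G)$
unless $w\prec Y$, or $Y\prec w$, or $w$ is adjacent to all of $Y$.

\begin{figure}[t]
\begin{center}
\fbox{\parbox{11.7cm}{
$\Extend(C,\gamma)$, for a convex set $C$ and a cut $\gamma$
\begin{enumerate}
\item Set $D:=C\cup\{\gamma\}$. Now and after each later addition, add the cuts needed to
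make $D$ convex.
\item While there is an untreated triple $(\sigma,j,s)$ such that $D$ pins the layer
$(\sigma,j)$ at $s$ but $C$ does not, treat it as follows.

Take the vertices $w$ with $n_\sigma(j-1)+s<r_\sigma(w)\leq n_\sigma(j)+s$, sorted by
their rank on the other side. Take the groups of the layer, sorted by their level on the
other side. In this order, \emph{place} each group $M$ on the set $Y_M$ of the next $|M|$
vertices. With $[a,b]$ denoting the block of $M$, do:
\begin{enumerate}
\item If $G[Y_M]\not\cong H[M]$, or if this call has already placed $M$ on a different
set, then fail.
\item If some vertex splits $Y_M$, then return that vertex.
\item Let $p=|\{w: w\prec Y_M\}|$ and $q=n+k-|\{w: Y_M\prec w\}|$. Add
$$(\sR,\ a-1,\ p-n_\sR(a-1))\quad\mbox{and}\quad(\sL,\ b,\ q-n_\sL(b))$$
to $D$. Fail if a third coordinate is outside $\{0,\dots,k\}$.
\end{enumerate}
\item If all pairs in $M\times Y_M$ obey all cuts of $D$, for every placed group $M$,
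then return $D$. Otherwise fail.
\end{enumerate}}}
\end{center}
\caption{The propagation procedure.}
\label{fig_extend}
\end{figure}

In Step 2(c), we have $w\prec Y_M$ exactly when $r_\sR(w)\leq p$, and $Y_M\prec w$ exactly
when $r_\sL(w)>q$. So a pair $(v,w)$ obeys the two cuts added there if and only if
\begin{equation}
\label{twocuts}
w\prec Y_M\iff\ell_\sR(v)<a
\qquad\mbox{and}\qquad
Y_M\prec w\iff b<\ell_\sL(v).
\end{equation}

\begin{mylemma}
\label{sound}
If an ordered embedding $\phi$ obeys $C\cup\{\gamma\}$, then $\Extend(C,\gamma)$ returns
a vertex deleted by $\phi$ or a set obeyed by $\phi$.
\end{mylemma}

\begin{proof}
We show by induction that $\phi$ obeys $D$ and that $Y_M=\phi(M)$ for every placement.
Making $D$ convex preserves this by Lemma~\ref{basic}(iii). In Step 2, $\phi$ maps the
layer into the chosen set of vertices, and hence onto it. By Lemma~\ref{basic}(i), applied
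to the other side, $Y_M=\phi(M)$ for each group $M$ of the layer. So Step 2(a) does not
fail. By (\ref{ordered}), no vertex in the image of $\phi$ splits $\phi(M)$, so a vertex
returned in Step 2(b) is deleted. Every pair $(v,\phi(v))$ satisfies (\ref{twocuts}): for
$v\notin M$ this is (\ref{ordered}), and for $v\in M$ all four conditions are false. Thus
the third coordinates in Step 2(c) count deleted vertices, and $\phi$ obeys both new cuts.
Finally, Step 3 does not fail, as all vertices of a group have the same levels.
\qed
\end{proof}

Call a set of cuts \emph{feasible} if some ordered embedding obeys it. Call a run of
$\Extend(C,\gamma)$ \emph{safe} if it returns a set $D$ all of whose types already occur
in $C$. The following lemma shows that a safe guess can always be kept.

\begin{mylemma}
\label{safe}
If $C$ is feasible and a safe run of $\Extend(C,\gamma)$ returns $D$, then $D$ is
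feasible.
\end{mylemma}

\begin{proof}
Let $\psi$ be an ordered embedding obeying $C$. On each group $M$ placed in the run, let
$\phi$ be an isomorphism from $H[M]$ to $G[Y_M]$. On all other groups, let $\phi=\psi$.

First we show that $\phi$ obeys $D$. For the placed groups, this was checked in Step 3.
Let $v$ be in an unplaced group, let $h=\ell_\sigma(v)$, and let $(\sigma,j,s)\in D$.
Suppose that $j\geq h$; the case $j<h$ is symmetric. As the run is safe, $C$ contains a
cut of the form $(\sigma,i,s)$. If all such cuts had $i<h$, then the convex set $D$ would
pin the layer $(\sigma,h)$ at $s$ while $C$ would not, and the group of $v$ would have
been placed. So we can choose $i\geq h$, and Lemma~\ref{basic}(ii) applied to $\psi$ shows
that $(v,\phi(v))$ obeys $(\sigma,j,s)$.

Next we show that $\phi$ is an ordered embedding. Two vertices in one group, or in two
unplaced groups, are mapped correctly by definition. So consider a placed group $M$, with
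block $[a,b]$, and a vertex $v\notin M$. We claim that $\phi(v)\notin Y_M$. Otherwise, as
$\phi$ obeys the two cuts pinning the layer from which $M$ was placed, $v$ would lie in
that layer. But the groups of that layer are placed on disjoint sets.

By Step 2(b), $\phi(v)$ does not split $Y_M$. Since $\phi$ obeys $D$, the pair
$(v,\phi(v))$ satisfies (\ref{twocuts}). Hence $\phi(v)\prec Y_M$ if $\ell_\sR(v)<a$, and
$Y_M\prec\phi(v)$ if $b<\ell_\sL(v)$, and otherwise $\phi(v)$ is adjacent to all of $Y_M$.
This is exactly what (L1) and (\ref{ordered}) require.
\qed
\end{proof}

\subsection{The proof of Lemma~\ref{search}}
\label{sect_search}

We start with the convex set $C$ of the four cuts $(\sigma,0,0)$ and $(\sigma,m,k)$,
which every embedding obeys. If $C$ is complete, we list it and end the branch. Otherwise
we perform a \emph{round}: we take a position at which $C$ has no cut, and run
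$\Extend(C,\gamma)$ for each of the $k+1$ cuts $\gamma$ at this position.
\begin{itemize}
\item If some run is safe, we continue with the set it returns, without branching.
\item Otherwise we list every returned vertex, and continue with every returned set in a
separate branch.
\end{itemize}

Suppose that $C$ is feasible. In the first case, the new set is feasible by
Lemma~\ref{safe}. In the second case, an ordered embedding obeying $C$ also obeys one of
the cuts $\gamma$, by Lemma~\ref{basic}(i). By Lemma~\ref{sound}, it deletes a listed
vertex or obeys the set of one of the branches. Every round fills a new position, so a
branch has at most $2m\leq 2n$ rounds. Thus the list has the required property.

Whenever we enter a new branch, the set $C$ gains a type. There are $2k+2$ types, four of
which are present at the start. So fewer than $2k$ rounds of the second kind occur along
any branch, and at most $(k+1)^{2k}$ items are listed.

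\medskip\noindent
{\bf Running time.}
The sets $Y_M$ of Step 2, their isomorphism tests, their splitting vertices and their cuts
depend only on $(\sigma,j,s)$, so we compute them in advance. For a fixed type
$(\sigma,s)$ the sets $Y_M$ are disjoint. Hence bucket sorting and Theorem~\ref{linear}
give all these sets, tests and cuts in time $O(n+k)$. A vertex outside $Y_M$ splits $Y_M$
exactly when its right endpoint lies between two left endpoints of $Y_M$, or its left
endpoint lies between two right endpoints. If there is one of the first kind, then the
vertex $w\notin Y_M$ with the least rank $r_\sR(w)>p$ is one, and it is found in
$O(|M|)$ steps. The second kind is symmetric.

We store a convex set by the least and greatest $j$ for each type. Then a pair can be
checked against all cuts in time $O(k)$. So a run takes time $O(k(1+z))$, where $z$ is
the total size of the layers it treats, counted once for each $s$. Always
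$z\leq 2(k+1)n$, so a round of the second kind takes time $O(k^3n)$.

We execute the $k+1$ runs of a round in parallel, one step of each in turn, and stop all
of them as soon as one ends and is safe. A round of the first kind then takes time
$O(k^2(1+z))$, where $z$ belongs to the run that is kept. This includes clearing the
workspace of all runs. The triples treated by the kept run are never treated again on this
branch, so these values of $z$ sum to at most $2(k+1)n$. Hence each branch takes time
$O(k^4n)$, and the whole search takes time $(k+1)^{O(k)}n$. This proves
Lemma~\ref{search}, and completes the proof of Theorem~\ref{main}.
\qed

\end{document}
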